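# A pigeonhole proof of the variable-rate network MDS theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Fu and Zhang proved that, over a large enough field, the rate of a network MDS code can be lowered by one while keeping the MDS property and every local encoding kernel outside the source. Their proof rests on five lemmas. We replace it with one application of the pigeonhole principle. The argument works for codes that are not MDS. It also weakens their strict field-size inequality to a non-strict one, which we show is best possible. Finally, we give a short direct proof of their companion theorem on families of codes of all rates.

## 1. Known results and what is new

The main theorem of Guang, Fu and Zhang [1, Theorem 6] is the following. Here $T$ is the set of sinks, and $Q(t)$ is the set of smallest error patterns that can imitate a nonzero message at $t$. Full definitions are in Section 2.

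> **Theorem A** [1]. Let an $\omega$-dimensional network MDS code over $\mathbb F_q$ be given, with $\omega\ge2$. If $q>\sum_{t\in T}|Q(t)|$, there is an $(\omega-1)$-dimensional network MDS code over $\mathbb F_q$ with the same local encoding kernels at all non-source nodes.

The proof in [1] parametrizes subcodes by matrices $[\,I\mid\vec k\,]$ and checks that each gives a regular code. It then computes the intersection of each critical error space with the message space, derives an affine equation for the forbidden vectors $\vec k$, and applies a union bound. The randomized construction in [1, Section V] uses the same lemmas. I know of no other proof of Theorem A.

By combining Theorem A with their earlier construction of network MDS codes [2], the same authors obtain codes of all dimensions $1,\dots,\omega$ with common internal kernels [1, Theorem 7].

The error-free version of the problem is due to Fong and Yeung [3]. For a single rate, the field size of [2] was reduced by Guang and Yeung [4], and further for special networks in [5, 6]. For classical block codes over large fields, Camps-Moreno, Gorla and López [7] obtain chains of MDS subcodes by an argument on minors of parity-check matrices.

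**This paper contributes three things.**

1. **Theorem 1** contains Theorem A and has a proof of a few lines. It needs only $q\ge\sum_t|Q(t)|$, and it applies to every regular code. It shows that *every* maximal subcode with larger distance at all sinks has codimension one.
2. **Proposition 2** shows, for every prime power $q$, that the conclusion of Theorem A can fail when $\sum_t|Q(t)|=q+1$.
3. **Theorem 3** is [1, Theorem 7], proved without the construction of [2].

No result of [1] or [2] is assumed. Sections 2 and 3 form a complete proof of Theorem A from elementary linear algebra.

## 2. Definitions

A network is a finite acyclic directed multigraph with edge set $E$, a source $s$ with no incoming edges, and a nonempty set $T$ of sinks with no outgoing edges. Let $C_t$ be the size of a minimum edge cut between $s$ and $t$. All vectors are row vectors over $\mathbb F=\mathbb F_q$.

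We use the standard matrix form of a linear network code [8, 9]. The local encoding coefficients at the non-source nodes form an $E\times E$ matrix $K$, where $K_{e,f}=0$ unless $e$ ends at the node where $f$ begins. The source sends a vector
$$x\in X:=\mathbb F^{\mathrm{Out}(s)}\subseteq\mathbb F^E .$$
Under an error $z\in\mathbb F^E$, the symbols $y$ on the edges satisfy $y=x+z+yK$. So sink $t$ receives $(x+z)G_t$, where $G_t$ consists of the columns of $(I-K)^{-1}$ indexed by $\mathrm{In}(t)$.

A *code* of dimension $\omega$ is a pair $(K,V)$, where $V\subseteq X$ is a subspace of dimension $\omega$. The kernel at the source is any matrix whose rows are a basis of $V$. **Keeping the kernels at all non-source nodes means keeping $K$.**

Define
$$w_t(x)=\min\{|\operatorname{supp}z| : zG_t=xG_t\},\qquad d_t(V)=\min_{0\ne x\in V}w_t(x),$$
with $d_t(\{0\})=\infty$. The code is *regular* if $d_t(V)\ge1$ for all $t$, that is, if every $G_t$ is injective on $V$. A regular code is *MDS* if $d_t(V)=C_t-\dim V+1$ for all $t$.

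For an *error pattern* $\rho\subseteq E$, let $\Delta(t,\rho)$ be the span of the rows of $G_t$ indexed by $\rho$. For a regular code, $d_t(V)$ is the least $|\rho|$ with $\Delta(t,\rho)\cap VG_t\neq\{0\}$, and
$$Q(t)=\{\rho\subseteq E : |\rho|=d_t(V),\ \Delta(t,\rho)\cap VG_t\ne\{0\}\}.$$

*Agreement with [1].* The space $VG_t$ is called $\Phi(t)$ there, and the distance is defined with $\operatorname{rank}_t(\rho)$ in place of $|\rho|$. This rank is the least size of a pattern $\sigma$ such that $\Delta(t,\rho)\subseteq\Delta(t,\sigma)$ for every code. The two minima agree: $\operatorname{rank}_t(\rho)\le|\rho|$, and if $\Delta(t,\rho)$ meets $VG_t$ nontrivially, then so does $\Delta(t,\sigma)$.

We also recall the refined Singleton bound [9, 10], with a proof for completeness.

**Singleton bound.** *A regular code of dimension $k\ge1$ has $d_t(V)\le C_t-k+1$.*

*Proof.* Since $(I-K)^{-1}=I+K(I-K)^{-1}$, the rows $g_e$ of $G_t$ satisfy $g_e=\sum_fK_{e,f}\,g_f$ for $e\notin\mathrm{In}(t)$. Let $\sigma$ be a cut of size $C_t$. Starting from an edge out of $s$, apply this identity repeatedly, stopping at edges of $\sigma$. The network is acyclic and every path from $s$ to $t$ meets $\sigma$, so we obtain $VG_t\subseteq\Delta(t,\sigma)$. In particular, $k\le C_t$.

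Delete $k-1$ edges from $\sigma$. The remaining $C_t-k+1$ rows span a subspace of codimension at most $k-1$ in $\Delta(t,\sigma)$. This subspace meets the $k$-dimensional space $VG_t$ nontrivially. ∎

## 3. The main theorem

**Theorem 1.** *Let $(K,V)$ be a regular code of dimension $\omega\ge2$ with $q\ge\sum_{t\in T}|Q(t)|$. Call a subspace $H\subseteq V$ good if $d_t(H)>d_t(V)$ for every sink $t$. Then every inclusion-maximal good subspace $H$ has dimension $\omega-1$. If $(K,V)$ is MDS, so is $(K,H)$.*

The subspace $\{0\}$ is good, so a maximal good subspace exists, and Theorem A follows.

*Proof.* Since $V$ is not good, $\dim H\le\omega-1$. Suppose that $\dim H\le\omega-2$. Choose a two-dimensional subspace of $V$ that meets $H$ only in $0$, and let $L_0,\dots,L_q$ be its one-dimensional subspaces.

By maximality, no $H+L_i$ is good. So for each $i$ there are a vector $x_i\in(H+L_i)\setminus H$, a sink $t_i$ and an error $z_i$ with
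$$x_iG_{t_i}=z_iG_{t_i},\qquad \operatorname{supp}z_i\in Q(t_i).$$
There are $q+1$ indices and at most $q$ pairs $(t,\rho)$ with $\rho\in Q(t)$. Hence two indices $i\ne j$ have the same sink $t$ and the same support $\rho$.

Choose $c\in\mathbb F$ so that $z_i-cz_j$ vanishes on some edge of $\rho$. Then $w_t(x_i-cx_j)<|\rho|=d_t(V)$, which forces $x_i=cx_j$. Thus
$$x_i\in(H+L_i)\cap(H+L_j)=H,$$
a contradiction. So $\dim H=\omega-1$.

If $(K,V)$ is MDS, then $d_t(H)\ge d_t(V)+1=C_t-(\omega-1)+1$ for every $t$, and the Singleton bound gives equality. ∎

The theorem is constructive. Start from $\{0\}$ and adjoin any vector that keeps the subspace good. The process cannot stop before dimension $\omega-1$.

**Credit.** The ingredients are classical. Taking a maximal subspace is Varshamov's device [11]. Looking at $q+1$ subspaces through a common subspace is the standard argument for the Bose–Burton bound on blocking sets [12]. Passing to a subcode and cancelling one error coordinate both occur in [1]. The saving comes from applying the cancellation directly to two colliding errors, so that the set of bad subcodes never has to be described.

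| Step in [1] | What replaces it |
|---|---|
| Lemmas 1 and 2: $[\,I\mid\vec k\,]$ preserves regularity and the kernel recursions | Nothing is needed, since $K$ is fixed and $H\subseteq V$ |
| Lemma 3: three formulas for the distance, imported from [2] | One sentence matching the definitions |
| Lemma 4: dimensions of the error spaces and of their intersections with $\Phi(t)$ | The subtraction $z_i-cz_j$ |
| Lemma 5: equations for the bad vectors $\vec k$, their number, and a union bound | Two of $q+1$ indices share a label |

## 4. The field-size condition is sharp

**Proposition 2.** *For every prime power $q$, there is a two-dimensional MDS code $(K,V)$ over $\mathbb F_q$, on a network with one sink $t$, such that $|Q(t)|=q+1$ and no one-dimensional code $(K,V')$ is MDS. This includes codes with $V'\not\subseteq V$.*

*Proof.* The network has three nodes $s,v,t$.

For $q\ge3$, take $q-1$ edges from $s$ to $v$ and two edges from $v$ to $t$. Let the kernel at $v$ have the rows $(1,a)$, for $a\in\mathbb F\setminus\{0\}$. The rows of $G_t$ are these vectors together with $(1,0)$ and $(0,1)$. So there is exactly one row in each one-dimensional subspace of $\mathbb F^2$. Let $V$ be spanned by two coordinate vectors of $X$.

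For $q=2$, take two edges from $s$ to $v$ and three edges from $v$ to $t$. Let the kernel at $v$ have the rows $(0,1,1)$ and $(1,1,1)$, and let $V=X$. The nonzero vectors of $XG_t$ are these two rows and $(1,0,0)$.

In both cases $C_t=2$ and $VG_t=XG_t$ has dimension two. Each of its $q+1$ one-dimensional subspaces is spanned by exactly one row of $G_t$. Hence $d_t(V)=1$, the code is MDS, and $|Q(t)|=q+1$. Also $w_t(x)\le1$ for all $x\in X$, whereas a one-dimensional MDS code would have distance $2$. ∎

## 5. All rates at once

As in [1], let
$$R_t(j)=\{\rho\subseteq E : |\rho|=\operatorname{rank}_t(\rho)=j\}.$$

**Theorem 3** ([1, Theorem 7]). *Let $1\le\omega\le\min_tC_t$, and suppose that*
$$q>\sum_{t\in T}|R_t(C_t-k)|\qquad\text{for }k=1,\dots,\omega.$$
*Then there are a matrix $K$ and subspaces $V_1\subset\dots\subset V_\omega\subseteq X$ such that each $(K,V_k)$ is an MDS code of dimension $k$.*

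Step 1 below is the standard algebraic argument for multicast [8, 13]. Step 2 is the greedy construction of Yang, Yeung and Ngai [9] with one change: the $k$th generator avoids errors of weight up to $C_t-k$, rather than $C_t-\omega$. It was noted in [1, Section IV] that their construction has to be restarted for each rate. With this change, one run serves all rates.

*Proof.* If $j$ rows of $G_t$ are linearly independent, their edges form a member of $R_t(j)$, because fewer than $j$ rows cannot span them. The rows indexed by $\mathrm{In}(t)$ are distinct unit vectors, and there are at least $C_t$ of them. This has two consequences for $0\le j\le C_t$ and any $K$.

- **(a)** $R_t(j)$ is nonempty. In particular, $q>|T|$.
- **(b)** If $w_t(x)\le j$, then $xG_t\in\Delta(t,\rho)$ for some $\rho\in R_t(j)$. Indeed, $xG_t$ lies in the span of at most $j$ independent rows, and these extend to exactly $j$ independent rows.

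*Step 1: choose $K$ so that $\dim XG_t\ge C_t$ for every $t$.* Regard the permitted entries of $K$ as indeterminates. By Menger's theorem, there are $C_t$ edge-disjoint paths from $s$ to $t$. Let $D_t$ be the minor of $(I-K)^{-1}$ whose rows are the first edges of these paths and whose columns are their last edges. Forwarding along the paths, with all other coefficients zero, gives $D_t=\pm1$. So $D_t$ is a nonzero polynomial.

By acyclicity, $\det(I-K)=1$. Jacobi's complementary minor identity therefore shows that $D_t$ is, up to sign, a minor of $I-K$. It thus has degree at most one in each indeterminate. The nonzero polynomial $\prod_tD_t$ has degree at most $|T|<q$ in each indeterminate, so it is nonzero at some $K$ over $\mathbb F$. Fix this $K$.

*Step 2: choose the subspaces.* Put $V_0=\{0\}$, and suppose that $V_{k-1}$ has been built. For $t\in T$ and $\rho\in R_t(C_t-k)$, let
$$U_{t,\rho}=\{x\in X : xG_t\in V_{k-1}G_t+\Delta(t,\rho)\}.$$
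This subspace contains $V_{k-1}$. It is a proper subspace of $X$, because
$$\dim\bigl(V_{k-1}G_t+\Delta(t,\rho)\bigr)\le(k-1)+(C_t-k)<\dim XG_t .$$
There are fewer than $q$ such subspaces, each with at most $|X|/q$ elements. Choose $v_k\in X$ outside all of them, and put $V_k=V_{k-1}\oplus\mathbb Fv_k$.

A vector $x\in V_k\setminus V_{k-1}$ lies in no $U_{t,\rho}$, so (b) gives $w_t(x)>C_t-k$ for every $t$. The nonzero vectors of $V_{k-1}$ satisfy the same inequality by induction. By the Singleton bound, $(K,V_k)$ is MDS. ∎

Under the hypothesis of Theorem 3, one can also descend from any prescribed $\omega$-dimensional MDS code, as in [1]. For a $k$-dimensional MDS code, each pattern in $Q(t)$ indexes independent rows, by minimality. Hence $Q(t)\subseteq R_t(C_t-k+1)$, and Theorem 1 applies successively for $k=\omega,\dots,2$.
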